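\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wq}{\widehat q}
\newcommand{\wb}{\widehat b}
\newcommand{\oP}{\overset{p}{\rightarrow}}
\newcommand{\oD}{\overset{d}{\rightarrow}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{\Large\bf Finite-Sample Valid QANOVA: Quantile-based Inference\\ in General Factorial Designs Without Asymptotic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantile-based analysis of variance (QANOVA) tests linear hypotheses about the quantiles of several groups by permuting a Wald-type statistic. Its level is guaranteed for exchangeable data. Otherwise it is guaranteed only in the limit, under conditions on the pooled distribution and the sample sizes. We construct another reference distribution for the same statistic. The resulting test keeps its level on the entire null hypothesis, for all sample sizes and all distributions, ties included. The reference distribution converges to the chi-square law whenever the sample quantiles are asymptotically normal and consistently studentized, so no power is lost asymptotically. For Lipschitz densities its root mean square error is of order $(\min_i n_i)^{-1/4}$, and this rate is optimal. We also prove the permutation limit theorem under local conditions and for arbitrarily unbalanced designs. Finally, we show that a test with rejection probability exactly $\alpha$ under exchangeability cannot combine finite-sample validity with the local power of the Wald test.
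\end{abstract}

\section{Introduction}

Medians and interquartile ranges are natural effect measures in factorial experiments with skewed or heavy-tailed outcomes. For a single quantile, the sign test is valid for every sample size and is asymptotically as powerful as the test based on the sample quantile. Main effects and interactions are harder, because the null hypothesis does not specify the individual quantiles.

Ditzhaus, Fried and Pauly (2021), henceforth DFP, treated such hypotheses by permuting a studentized Wald-type statistic $S_n$. They built on Janssen (1997), Chung and Romano (2013) and Pauly et al.\ (2015). Their main result (Theorem 3 in the arXiv version, whose numbering we use) says that the permuted statistic satisfies
\begin{equation}\label{eq:DFP}
\sup_x\bigl|P(S_n^\pi\le x\mid \text{data})-P(\chi^2_d\le x)\bigr|\oP0 ,
\end{equation}
where $d$ is the rank of the hypothesis. Their Theorem 4 adds that the test has the local power of the asymptotic Wald test. These results require $n_i/n=\kappa_i+O(n^{-1/2})$ with $\kappa_i>0$, and a uniformly continuous pooled density that is positive at the pooled quantiles. A finite-sample guarantee is available only when all groups have the same distribution. The later extensions to censored data (Ditzhaus, Dobler and Pauly, 2021) and to multivariate data (Baumeister et al., 2024) also rest on asymptotics for heterogeneous groups.

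Other methods offer one of the two properties of the sign test. The intervals of Goldman and Kaplan (2018) for quantile differences are accurate to order $n^{-2/3}\log n$ for smooth distributions, but have no finite-sample guarantee. Chernozhukov et al.\ (2009) obtain such a guarantee from pivotal sign statistics, but projecting their joint region onto a contrast is conservative even in the limit. Miller (2024) describes a conservative procedure and a sharper, approximate one for two samples. For means and regression coefficients, finite-sample validity has been combined with asymptotic sharpness under restrictions on the support or the moments (Romano and Wolf, 2000; Derumigny et al., 2025; Zhu and Duchi, 2026). We know of no such result for contrasts of quantiles.

The \emph{main aim} of this paper is a reference distribution for the statistic $S_n$ of DFP that
\begin{itemize}
\item[(i)] gives valid tests and confidence regions for all sample sizes and all distributions;
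\item[(ii)] satisfies the analogue of \eqref{eq:DFP}, under the null hypothesis and under alternatives, with no condition on the pooled distribution or on the ratios $n_i/n$;
\item[(iii)] gives the same asymptotic power as the Wald test;
\item[(iv)] converges at the best rate compatible with (i).
\end{itemize}
Like Chernozhukov et al.\ (2009), we start from the numbers of observations between consecutive true quantiles, whose law is known. We also use the familiar device of maximizing a $p$-value over nuisance parameters (see, e.g., Berger and Boos, 1994). There are two further ingredients. Deleting a vanishing fraction of the observations leaves a sample that is \emph{exactly} independent of these numbers, so it can be used freely to choose a test statistic. A penalty computed from that sample then removes the need for smoothness assumptions.

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:main} contains the construction and the results (i)--(iv). In Section~\ref{sec:perm} we weaken the assumptions of \eqref{eq:DFP} itself and show that no exact permutation test achieves both (i) and (iii). The proofs are collected in the appendix.

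\section{The set-up}\label{sec:setup}

We observe independent random variables
\[
X_{ij}\sim F_i\qquad(i=1,\dots,k;\ j=1,\dots,n_i).
\]
The distribution functions $F_i$ are arbitrary and may change with the sample sizes. Put $n=\sum_in_i$ and $n_0=\min_in_i$. Fix $0=p_0<p_1<\dots<p_m<p_{m+1}=1$ and let $q\in\R^{km}$ have the entries $q_{ir}=F_i^{-1}(p_r)$, ordered by group. For a nonzero matrix $H$ with $km$ columns, we test
\[
\mathcal H_0:\ Tq=0,\qquad T=H'(HH')^+H,\qquad d=\operatorname{rank}(T).
\]
All limits are taken as $n_0\to\infty$, with $k$, $m$, the $p_r$ and $T$ fixed.

Let $X^{(i)}_1\le\dots\le X^{(i)}_{n_i}$ be the order statistics of group $i$, and set $X^{(i)}_0=-\infty$ and $X^{(i)}_{n_i+1}=\infty$. The sample quantiles are $\wq_{ir}=X^{(i)}_{j_{ir}}$ with $j_{ir}=\lceil n_ip_r\rceil$. Products and quotients of vectors are taken coordinatewise, and $|\cdot|$ is the Euclidean norm. The matrix $\Gamma=I_k\otimes(p_r\wedge p_s-p_rp_s)_{r,s=1}^m$ is positive definite. For $b\in[0,\infty)^{km}$ and $B=\operatorname{diag}(b)$ define the seminorm
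\[
\|x\|_b^2=(Tx)'(TB\Gamma BT)^+Tx .
\]
Given any statistic $\wb$ with values in $[0,\infty)^{km}$, the \emph{Wald-type statistic} is
\[
S_n=\|\wq\|_{\wb}^2 .
\]
The kernel, bootstrap and interval-based covariance estimators of DFP all have the form $n\widehat B\Gamma\widehat B$, so their three statistics are covered. We call $\wb$ an \emph{interval estimator} if
\begin{equation}\label{eq:int}
\wb_{ir}=c_{ir}\sqrt{n_i}\;\frac{X^{(i)}_{j_{ir}+s}-X^{(i)}_{j_{ir}-s'}}{s+s'}
\end{equation}
with constants $c_{ir}=1+O(n_i^{-1/2})$ and positive integers $s,s'$ of exact order $\sqrt{n_i}$. The interval-based estimator of DFP, which goes back to Price and Bonett (2001), is of this type.

\subsection{Assumptions for the asymptotic statements}

Finite-sample validity will need no assumption. For the limit theorems we use only the usual premises of a Wald test.

\begin{assump}\label{ass:1}
There are constants $\sigma_{ir}>0$, depending on the sample sizes, such that for all $i,r$
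\[
\text{(a)}\quad(\wq_{ir}-q_{ir})/\sigma_{ir}\oD N\bigl(0,p_r(1-p_r)\bigr),\qquad\text{(b)}\quad\wb_{ir}/\sigma_{ir}\oP1 .
\]
\end{assump}

This holds in the fixed and in the local models of DFP. Part (a) holds as soon as each $F_i$ is fixed and has a positive derivative at the points $q_{ir}$. For interval estimators, (b) follows from (a) by Lemma~\ref{lem:omega} below.

As an example, take a balanced $2\times2$ layout with uniform distributions on $[0,1]$ in the first row and on $[2,3]$ in the second. There is no median interaction and part (a) holds. The theorem of DFP does not apply, because the pooled distribution has a gap at its median.

For rates of convergence we need more.

\begin{assump}\label{ass:2}
Each $F_i$ is fixed and has a positive Lipschitz density $f_i$ in a neighbourhood of each $q_{ir}$. In this case we put $\sigma_{ir}=1/(\sqrt{n_i}f_i(q_{ir}))$.
\end{assump}

Throughout, $\Psi(x)=P(\chi^2_d\ge x)$, and $\Delta_n=1\wedge|\wb/\sigma-1|$ is the relative error of the studentization.

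\section{A reference distribution from thinned samples}\label{sec:main}

\subsection{Construction}

A \emph{split} is an integer array $\nu=(\nu_{ir})$ with $0=\nu_{i0}\le\nu_{i1}\le\dots\le\nu_{im}\le\nu_{i,m+1}=n_i$. Its \emph{cell} $(i,r)$ consists of the ranks $\nu_{i,r-1}+1,\dots,\nu_{ir}$ of group $i$, for $r=1,\dots,m+1$. To each split we attach a box of candidate quantile vectors and a vector $z(\nu)\in\R^{km}$:
\[
\mathcal B_\nu=\bigl\{\theta\in\R^{km}:X^{(i)}_{\nu_{ir}}\le\theta_{ir}\le X^{(i)}_{\nu_{ir}+1}\text{ for all }i,r\bigr\},\qquad z_{ir}(\nu)=\frac{\nu_{ir}-n_ip_r}{\sqrt{n_i}} .
\]
Let $N^*$ be a random split whose cell sizes in group $i$ are multinomial with parameters $n_i$ and $(p_r-p_{r-1})_r$, independently over $i$. We write $P^*$ for probabilities over $N^*$ alone. Put
\[
L_i=\sqrt{n_i\log n_i},\quad M_i=\lceil(m+1)L_i\rceil,\quad w_i=\lceil\sqrt{n_i}\rceil,\quad a_{ir}=0\vee\lceil n_i(p_r-p_{r-1})-L_i\rceil .
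\]
A split is \emph{admissible} if each cell $(i,r)$ has at least $a_{ir}$ elements. By Hoeffding's inequality,
\begin{equation}\label{eq:gamma}
\gamma:=P^*(N^*\text{ is not admissible})\le k(m+1)n_0^{-2}.
\end{equation}

\emph{Thinning.} Attach uniform random marks to the ranks of each group, independently of each other and of the data. For an admissible $\nu$, keep in each cell $(i,r)$ the $a_{ir}$ ranks with the smallest marks and delete the others. The retained order statistics $Y^{(i)}_1\le Y^{(i)}_2\le\cdots$ form the thinned sample $Y=Y(\nu)$.

\emph{Slope and roughness.} With $A=A_{ir}=a_{i1}+\dots+a_{ir}$, define
\begin{equation}\label{eq:bomega}
b_{ir}=\sqrt{n_i}\,\frac{Y^{(i)}_{A+w_i}-Y^{(i)}_{A-w_i}}{2w_i},\qquad
\omega=\max_{i,r}\max_{|s|\le M_i}\frac{1\wedge\bigl|(Y^{(i)}_{A+s}-Y^{(i)}_A)/b_{ir}-s/\sqrt{n_i}\bigr|}{1+|s|/\sqrt{n_i}} .
\end{equation}
Terms with an index out of range are omitted from the maximum. If some $b_{ir}$ is undefined or zero, we instead set all $b_{ir}=1$ and $\omega=1$. Note that $\omega\le1$, and that $b$ and $\omega$ depend on $\nu$ only through $Y$.

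\emph{The $p$-value of a split.} Let
\[
R_Y(\mu)=\|b\,z(\mu)\|_b+\omega\,|z(\mu)|^2
\]
for admissible splits $\mu$, and $R_Y(\mu)=\infty$ otherwise. Define
\[
\lambda(\nu)=P^*\bigl(R_{Y(\nu)}(N^*)\ge R_{Y(\nu)}(\nu)\bigr)
\]
for admissible $\nu$, and $\lambda(\nu)=\gamma$ otherwise.

\emph{The reference function.} Our substitute for the upper tail of the permutation distribution is
\begin{equation}\label{eq:G}
G_n(x)=\Psi(x)\vee\max\bigl\{\lambda(\nu):\ \|\wq-\theta\|_{\wb}^2\ge x\text{ for some }\theta\in\mathcal B_\nu\bigr\},
\end{equation}
with $\max\emptyset=0$. This function is nonincreasing and involves no unknown constants.

\subsection{Validity and asymptotics}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] For all sample sizes, all $F_1,\dots,F_k$, every $\wb$ and every $\alpha\in(0,1)$,
\[
P\bigl(G_n(\|\wq-q\|^2_{\wb})\le\alpha\bigr)\le\alpha .
\]
In particular, the test $\psi_n=1\{G_n(S_n)\le\alpha\}$ satisfies $E\psi_n\le\alpha$ on all of $\mathcal H_0$.
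\item[(b)] Under Assumption~\ref{ass:1}, whether or not $\mathcal H_0$ holds,
$\ \sup_x|G_n(x)-\Psi(x)|\oP0$.
\item[(c)] Under Assumption~\ref{ass:2}, whether or not $\mathcal H_0$ holds,
\[
E\sup_x|G_n(x)-\Psi(x)|^2=O\bigl(n_0^{-1/2}+E\Delta_n^2\bigr).
\]
For interval estimators the right-hand side is $O(n_0^{-1/2})$.
\end{itemize}
\end{theorem}

Let $c_n(\alpha)=\sup\{x:G_n(x)>\alpha\}$. By (a), the Wald ellipsoid $\{T\theta:\|\wq-\theta\|^2_{\wb}\le c_n(\alpha)\}$ always covers $Tq$ with probability at least $1-\alpha$. By (b), $c_n(\alpha)\oP\chi^2_{d,1-\alpha}$ under Assumption~\ref{ass:1}.

\begin{remark}\label{rem:derand}
The random marks can be eliminated. Put $\rho=n_0^{-1/4}/2$. Take the lower $(1-\rho)$-quantile of $G_n(x)$ over the marks, given the data, divide it by $1-\rho$ and truncate at $1$. The resulting function $\widetilde G_n(x)$ depends on the data only, and Theorems~\ref{thm:main} and~\ref{thm:power} hold for it as well.
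\end{remark}

\subsection{Local alternatives}

Assumption~\ref{ass:1} allows triangular arrays. One statement therefore covers the null hypothesis, local alternatives and fixed alternatives. Let $\varphi_n=1\{S_n>\chi^2_{d,1-\alpha}\}$ be the asymptotic Wald test.

\begin{theorem}\label{thm:power}
Under Assumption~\ref{ass:1} we have $E|\psi_n-\varphi_n|\to0$ and, with the noncentrality parameter $\delta_n=\|q\|_\sigma^2$,
\begin{equation}\label{eq:power}
E\psi_n-P\bigl(\chi^2_d(\delta_n)>\chi^2_{d,1-\alpha}\bigr)\to0 .
\end{equation}
\end{theorem}

Thus $E\psi_n\to\alpha$ under $\mathcal H_0$, and $E\psi_n\to1$ if $\delta_n\to\infty$. Under the local alternatives of DFP, the limit is the power given in their Theorem 4.

\subsection{Optimality of the rate}

\begin{theorem}\label{thm:lower}
Let $\widehat p_n$ be any, possibly randomized, $p$-values such that $P(\widehat p_n\le\alpha)\le\alpha$ for all $\alpha$ and all distributions in $\mathcal H_0$. If $\liminf n_0/n>0$, then at every null distribution satisfying Assumption~\ref{ass:2},
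\[
\liminf n^{1/2}E\bigl(\widehat p_n-\Psi(\|\wq\|_\sigma^2)\bigr)^2>0 .
\]
If moreover $E\Delta_n^2=o(n^{-1/2})$, then every data-dependent function $G_n'$ with the property in Theorem~\ref{thm:main}(a) satisfies
\[
\liminf n^{1/2}E\sup_x|G_n'(x)-\Psi(x)|^2>0 .
\]
\end{theorem}

The condition on $\Delta_n$ holds, for instance, for \eqref{eq:int} with $c_{ir}=1$ and the wider window $s=s'=\lceil n_i^{2/3}\rceil$. For such estimators the upper and lower bounds agree up to a constant factor.

\section{Permutation tests}\label{sec:perm}

In this section we assume that
\begin{equation}\label{eq:contrast}
T(1_k\otimes I_m)=0 ,
\end{equation}
so that identically distributed groups satisfy $\mathcal H_0$. This holds for the hypotheses about group effects, main effects and interactions considered by DFP. They state only $T1_{km}=0$, but for $m\ge2$ that condition has to be read as \eqref{eq:contrast}. Indeed, for $k=m=2$ and $H=(1,0,0,-1)$ the permuted contrast tends to the difference of two distinct pooled quantiles, and $S_n^\pi$ diverges.

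First, the permutation limit theorem needs no global smoothness, no rate for $n_i/n$, and no lower bound on these ratios.

\begin{theorem}\label{thm:perm}
Assume \eqref{eq:contrast}, let the $F_i$ be fixed, and let $n_i/n\to\kappa_i\ge0$. Suppose that $F=\sum_i\kappa_iF_i$ is continuously differentiable near each $q_r=F^{-1}(p_r)$, with $F'(q_r)>0$. If $\kappa_i=0$, suppose also that $F_i$ is Lipschitz near these points. Then \eqref{eq:DFP} holds for every estimator whose permuted version satisfies $\sqrt{n_i}\,\wb^{\,\pi}_{ir}\oP1/F'(q_r)$. All interval estimators have this property.
\end{theorem}

Second, the guarantee of Theorem~\ref{thm:main}(a) cannot be obtained by permuting a better statistic. Any permutation test, randomized at the critical value as usual, rejects with probability exactly $\alpha$ when $F_1=\dots=F_k$. Let $\Phi$ be the standard normal distribution function. By a \emph{normal local alternative} we mean that one group has the density $(1+n^{-1/2}h(\Phi(x)))\Phi'(x)$ and all others are standard normal. Here $h$ is smooth, compactly supported in $(0,1)$, and has integral zero.

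\begin{theorem}\label{thm:imposs}
Assume \eqref{eq:contrast} and $n_i/n\to\kappa_i>0$. Let $\phi_n$ be tests with $E\phi_n=\alpha$ whenever $F_1=\dots=F_k$ is absolutely continuous. Suppose that they have the asymptotic power \eqref{eq:power} under all normal local alternatives. Then, for all large $n$, there are absolutely continuous $F_1,\dots,F_k$ satisfying $\mathcal H_0$ with $E\phi_n>\alpha$.
\end{theorem}

This applies to the randomized versions of the permutation tests of DFP. It also shows that the inequality $E\psi_n\le\alpha$ cannot be made an equality, even on the exchangeable submodel, without losing either Theorem~\ref{thm:main}(a) or Theorem~\ref{thm:power}. By contrast, for average effects on binary outcomes in balanced randomized experiments, Fisher's randomization test is valid under the weak null hypothesis (Sudijono et al., 2026).

\section{Discussion}

Every linear hypothesis about finitely many quantiles of independent samples admits a test that is valid without assumptions and is asymptotically equivalent to the Wald test. The statistic and the shape of the confidence regions are those of QANOVA. Only the critical value changes.

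Our results are theoretical, and we report no simulations. The test never rejects when $S_n<\chi^2_{d,1-\alpha}$ and may be quite conservative in small samples. Evaluating \eqref{eq:G} involves $O((n\log n)^{km/2})$ admissible splits, which is polynomial in $n$ but expensive for large designs. The proof of validity works for any deterministic quotas $a_{ir}$ and for any statistic $R_Y$ chosen from the thinned sample, which leaves room for tuning. Finally, Theorem~\ref{thm:lower} concerns $p$-values and reference functions. It does not determine how fast rejection probabilities can converge.

\appendix
\section{Proofs}

\subsection{Preliminaries}

The letter $C$ denotes positive constants that may change from line to line. In Lemmas~\ref{lem:unif}--\ref{lem:det} they depend only on $k$, $m$ and the $p_r$. Except in the proofs of finite-sample validity, $n_0$ is assumed to be large. When a pair $(i,r)$ is fixed, we drop these indices from all symbols except $n_i$.

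If $b$ has positive entries, then $\|x\|_b$ is the supremum of $|u'x|/|\Gamma^{1/2}Bu|$ over all $u\neq0$ in the range of $T$. Let $\Pi_b$ be the orthogonal projection onto the range of $\Gamma^{1/2}BT$, which has dimension $d$. For $b,\tilde b$ with positive entries it follows that
\begin{equation}\label{eq:norm}
\|bz\|_b=|\Pi_b\Gamma^{-1/2}z|\le C|z|,\qquad \|x\|_b\le(1+C|\tilde b/b-1|)\,\|x\|_{\tilde b}.
\end{equation}

We use the following theorem of Bentkus (2005). Let $\xi_j$ be independent centred vectors in $\R^l$ whose sum has a nonsingular covariance matrix $\Sigma$. Then the law of the sum differs from $N(0,\Sigma)$, on every convex Borel set, by at most an absolute constant times $l^{1/4}\sum_jE|\Sigma^{-1/2}\xi_j|^3$. Group $i$ contributes $n_i$ summands of norm at most $\sqrt{m/n_i}$ to $z(N^*)$. Hence
\begin{equation}\label{eq:BE}
\sup_{\mathcal K\text{ convex}}\bigl|P^*(z(N^*)\in\mathcal K)-N(0,\Gamma)(\mathcal K)\bigr|\le Cn_0^{-1/2}.
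\end{equation}

We may assume $X_{ij}=F_i^{-1}(U_{ij})$ with independent uniform variables $U_{ij}$. Denote their order statistics by $U^{(i)}_j$, with $U_0^{(i)}=0$ and $U^{(i)}_{n_i+1}=1$. The \emph{true split} $N_{ir}=\#\{j:U_{ij}\le p_r\}$ has the law of $N^*$. Since $F_i^{-1}$ is nondecreasing, $q\in\mathcal B_N$. For each $(i,r)$ put
\[
\zeta=\sqrt{n_i}(U_j-p),\qquad
\Xi=\max_{s:\,0\le j+s\le n_i+1}\frac{|\sqrt{n_i}(U_{j+s}-U_j)-s/\sqrt{n_i}|}{1+|s|/\sqrt{n_i}} .
\]
The next lemma is a moment version of the representation of Bahadur (1966).

\begin{lemma}\label{lem:unif}
We have $E\,\Xi_{ir}^2\le Cn_i^{-1/2}$ and $E|\zeta_{ir}+z_{ir}(N)|\le Cn_i^{-1/4}$. In particular, the vector $\zeta=(\zeta_{ir})$ converges in distribution to $N(0,\Gamma)$.
\end{lemma}

\begin{proof}
Write $U_l=V_l/V$, where the $V_l$ are partial sums of independent standard exponential variables and $V=V_{n_i+1}$. If $V\ge n_i/2$, then
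\[
\Xi\le2\max_s\frac{|V_{j+s}-V_j-s|}{\sqrt{n_i}+|s|}+2\Bigl|\frac V{n_i}-1\Bigr| .
\]
Doob's inequality on the ranges $|s|\le2^l\sqrt{n_i}$, $l\ge0$, bounds the second moment of the maximum by $C\sum_l2^l\sqrt{n_i}/(4^ln_i)\le Cn_i^{-1/2}$. The last term has second moment at most $C/n_i$. The event $V<n_i/2$ has exponentially small probability, and always $\Xi\le\sqrt{n_i}$. This proves the first bound.

From $U_N\le p<U_{N+1}$ we get $|\zeta+z(N)|\le\Xi\,(2+|z(N)|)+n_i^{-1/2}$. The Cauchy--Schwarz inequality gives the second bound, and \eqref{eq:BE} gives the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Condition on $N=\nu$, where $\nu$ is admissible. The uniform order statistics in cell $(i,r)$ are then distributed as an ordered sample from the uniform law on $(p_{r-1},p_r]$, independently over the cells. Thinning selects a uniformly random subset of size $a_{ir}$ from each cell. The retained values are therefore distributed as an ordered sample of size $a_{ir}$ from the same law, again independently over the cells. Applying $F_i^{-1}$, we see that the conditional law $\mathcal L$ of $Y(\nu)$ given $N=\nu$ does not depend on $\nu$.

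Put $Y=Y(N)$ if $N$ is admissible. Otherwise let $Y$ be an independent draw from $\mathcal L$. (If no split is admissible, then $\lambda\equiv1$ and this step is not needed.) Then $Y$ is independent of $N$, and in both cases
\[
\lambda(N)=P^*\bigl(R_Y(N^*)\ge R_Y(N)\bigr).
\]
Given $Y$, this is the upper tail probability of $R_Y(N)$ evaluated at its observed value. Hence $P(\lambda(N)\le\alpha)\le\alpha$. Since $q\in\mathcal B_N$, definition \eqref{eq:G} gives $G_n(\|\wq-q\|^2_{\wb})\ge\lambda(N)$. Under $\mathcal H_0$ we have $\|\wq-q\|^2_{\wb}=S_n$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b),(c) and of Remark~\ref{rem:derand}}

Let $D_i=\lfloor n_i^{1/4}\rfloor$. Let $\mathcal E$ be the event that, for every admissible $\nu$ and all $i,r$, at most $D_i$ ranks of group $i$ within distance $2M_i$ of $\nu_{ir}$ are deleted. This event depends only on the marks. Define
\[
\Omega_0=\max_{i,r}\max_{|s|\le3M_i}\frac{1\wedge\bigl|(X^{(i)}_{j_{ir}+s}-X^{(i)}_{j_{ir}})/\sigma_{ir}-s/\sqrt{n_i}\bigr|}{1+|s|/\sqrt{n_i}},\qquad
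\Omega=\Omega_0+\Delta_n+n_0^{-1/4}.
\]

\begin{lemma}\label{lem:thin}
$P(\mathcal E^c)\le C/n_0$.
\end{lemma}

\begin{lemma}\label{lem:det}
On $\mathcal E$, for every data set and all $x$, we have $0\le G_n(x)-\Psi(x)\le C\Omega$.
\end{lemma}

\begin{lemma}\label{lem:omega}
Let $Z_n=(\wq-q)/\sigma$. Under Assumption~\ref{ass:1}(a), $\Omega_0\oP0$ and $Z_n-\zeta\oP0$. Under Assumption~\ref{ass:2}, $E\Omega_0^2=O(n_0^{-1/2})$ and $E(1\wedge|Z_n-\zeta|)=O(n_0^{-1/4})$. For each interval estimator there is a $C$ with $\Delta_n\le C(\Omega_0+n_0^{-1/2})$.
\end{lemma}

Parts (b) and (c) follow directly from these lemmas, since $|G_n-\Psi|\le1$.

For Remark~\ref{rem:derand}, put $x=\|\wq-q\|^2_{\wb}$. If $\widetilde G_n(x)\le\alpha$, then $P(G_n(x)\le(1-\rho)\alpha\mid\text{data})\ge1-\rho$. By part (a) and Markov's inequality, this has probability at most $\alpha$. For large $n_0$ we have $P(\mathcal E^c)<\rho$. Lemma~\ref{lem:det} then gives $\Psi\le\widetilde G_n\le(\Psi+C\Omega)/(1-\rho)$, which yields (b) and (c). The proof of Theorem~\ref{thm:power} uses no property of $G_n$ other than (b). It remains to prove the three lemmas.

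\subsubsection{Proof of Lemma~\ref{lem:thin}}

Fix $(i,r)$ and an admissible split. At most $(m+1)L$ ranks of group $i$ are deleted, and each cell has at least $n_i/C$ elements. Thus $D+1$ given ranks are all deleted with probability at most $(CL/n_i)^{D+1}$. Group $i$ has at most $(n_i+1)^m$ splits. The condition for $(i,r)$ therefore fails with probability at most
\[
(n_i+1)^m\,\frac{\bigl((4M+1)CL/n_i\bigr)^{D+1}}{(D+1)!}\le(n_i+1)^m\Bigl(\frac{C\log n_i}{n_i^{1/4}}\Bigr)^{D+1}\le\frac C{n_i}.
\]
Summing over $(i,r)$ proves the lemma. \qed

\subsubsection{Proof of Lemma~\ref{lem:det}}

The lower bound holds by definition. For the upper bound we may assume $\Omega\le c_0$ for a small constant $c_0$. In particular, $|\wb/\sigma-1|\le\Omega$. Inadmissible splits have $\lambda(\nu)=\gamma\le C\Omega$ by \eqref{eq:gamma}. So fix an admissible $\nu$ and a point $\theta\in\mathcal B_\nu$, and put $W=\|\wq-\theta\|_{\wb}$. It suffices to prove
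\begin{equation}\label{eq:goal}
\lambda(\nu)\le\Psi(W^2)+C\Omega .
\end{equation}

Let $b,\omega$ belong to $Y(\nu)$, and put $z=z(\nu)$ and $\tau=1+|z|$. In each coordinate, admissibility gives $|\nu-n_ip|\le mL$. Hence $|\nu-j|\le mL+1$. Also $|\nu-j|\le\tau\sqrt{n_i}$ and $D/\sqrt{n_i}\le\Omega$. The value $Y_A$ belongs to the largest retained rank not exceeding $\nu$. On $\mathcal E$ we therefore have
\begin{equation}\label{eq:sand}
X_{\nu+s-D}\le Y_{A+s}\le X_{\nu+s+D}\qquad(|s|\le M).
\end{equation}
Since $n_0$ is large, all indices used below are in range.

\medskip\noindent\emph{Step 1: $\omega\le40\,\Omega\tau$.}
As $\omega\le1$, we may assume $\Omega\tau\le1/24$. Let $|s|\le M$ and $u_s=1+|s|/\sqrt{n_i}$. The offsets $e=\nu-j+s\pm D$ satisfy $|e|\le3M$ and $1+|e|/\sqrt{n_i}\le3\tau u_s$. If $3\Omega\tau u_s<1$, the truncation in $\Omega_0$ is inactive at these offsets, and \eqref{eq:sand} gives
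\[
\Bigl|\frac{Y_{A+s}-X_j}{\sigma}-\frac{\nu-j+s}{\sqrt{n_i}}\Bigr|\le4\Omega\tau u_s .
\]
Taking $s=\pm w$, where $u_s\le3$, we obtain $|b/\sigma-1|\le12\,\Omega\tau\le1/2$ in every coordinate. So the default rule after \eqref{eq:bomega} is not invoked. Subtracting the case $s=0$ and multiplying by $\sigma/b$ gives
\[
\bigl|(Y_{A+s}-Y_A)/b-s/\sqrt{n_i}\bigr|\le40\,\Omega\tau u_s\qquad\text{if }3\Omega\tau u_s<1 .
\]
For all other $s$, the quotient in the definition of $\omega$ is at most $1/u_s\le3\Omega\tau$.

\medskip\noindent\emph{Step 2: if $\omega\tau\le c_1$ for a small constant $c_1$, then with $\eta=\Omega+\omega\tau$,}
\begin{equation}\label{eq:step2}
W\le\|bz\|_b+C\eta\,(1+\|bz\|_b).
\end{equation}
Here $\omega<1$, so again the default rule is not invoked. Let $|s|\le|j-\nu|+w$. Then $|s\pm D|\le M$ and $1+|s\pm D|/\sqrt{n_i}\le5\tau$. By \eqref{eq:sand}, $Y_{A+s-D}\le X_{\nu+s}\le Y_{A+s+D}$. As $5\omega\tau<1$, the definition of $\omega$ gives
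\begin{equation}\label{eq:lin}
\bigl|(X_{\nu+s}-Y_A)/b-s/\sqrt{n_i}\bigr|\le5\eta .
\end{equation}
With $s=j-\nu\pm w$, this shows that $(X_{j+w}-X_{j-w})/b$ is within $10\eta$ of $2w/\sqrt{n_i}\ge2$. By the definition of $\Omega_0$, $(X_{j+w}-X_{j-w})/\sigma$ is within $6\Omega$ of the same number. Hence $|b/\sigma-1|\le C\eta$, and so $|b/\wb-1|\le C\eta$.

With $s=0$, $s=1$ and $s=j-\nu$, inequality \eqref{eq:lin} and $X_\nu\le\theta\le X_{\nu+1}$ give $|(\theta-\wq)/b-z|\le C\eta$. Now \eqref{eq:norm} yields $W\le(1+C\eta)(\|bz\|_b+C\eta)$, which implies \eqref{eq:step2}.

\medskip\noindent\emph{Step 3: proof of \eqref{eq:goal}.}
Put $z^*=z(N^*)$. Then $\lambda(\nu)$ is at most $\gamma$ plus the $P^*$-probability of the event
\begin{equation}\label{eq:star}
\|bz\|_b+\omega|z|^2\le\|bz^*\|_b+\omega|z^*|^2 .
\end{equation}

Suppose first that $\omega\tau>c_1$. Step 1 gives $\tau^2>c_1/(40\Omega)$. If $c_0$ is small enough, then $\tau\ge2$ and $|z|\ge\tau/2$. Dividing \eqref{eq:star} by $\omega$ gives $\tau^2/4\le C\tau|z^*|+|z^*|^2$, and so $|z^*|\ge\tau/C$. By Chebyshev's inequality this has probability at most $C/\tau^2\le C\Omega$. Thus \eqref{eq:goal} holds.

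Now suppose that $\omega\tau\le c_1$, and put $\xi=(1+|z^*|)^2$. On the event \eqref{eq:star} we have $1+\|bz\|_b\le C\xi$. Combining \eqref{eq:step2}, \eqref{eq:star} and $|z|^2\ge\tau^2/2-1$, we get
\[
W\le\|bz^*\|_b+C\Omega\xi+\omega\,(C\tau\xi-\tau^2/2).
\]
The last term is positive only if $\tau\le2C\xi$. In that case Step 1 bounds it by a constant times $\Omega\xi^3$. So \eqref{eq:star} implies
\[
W\le\|bz^*\|_b+C\Omega(1+|z^*|)^6 .
\]
The vectors $z^*$ violating this inequality form a convex set. By \eqref{eq:BE}, at a cost of at most $C\Omega$ we may replace $z^*$ by $\Gamma^{1/2}Z$, where $Z$ is standard normal. The variables $u=|\Pi_bZ|$ and $v=|Z-\Pi_bZ|$ are independent, and $P(u\ge W)=\Psi(W^2)$. It remains to bound the probability that
\[
u<W\le u+C\Omega(1+u)^6(1+v)^6 .
\]
On this event, the mean value theorem gives $0<(1+u)^{-5}-(1+W)^{-5}\le C\Omega(1+v)^6$. Since $u^2\sim\chi^2_d$, the variable $(1+u)^{-5}$ has a bounded density. Conditioning on $v$ bounds the probability by $C\Omega\,E(1+v)^6\le C\Omega$. \qed

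\subsubsection{Proof of Lemma~\ref{lem:omega}}

Fix $(i,r)$ and let $g(t)=(F^{-1}(p+t/\sqrt{n_i})-q)/\sigma$. This function is nondecreasing, and
\[
(X_{j+s}-q)/\sigma=g\bigl(\zeta+s/\sqrt{n_i}+e_s\bigr),\qquad |e_s|\le\Xi\,(1+|s|/\sqrt{n_i}),\quad e_0=0 .
\]
Under Assumption~\ref{ass:1}(a), $\zeta$ and $g(\zeta)$ have the same normal limit. As in the classical theory of central order statistics (Smirnov, 1952), this forces $g(t)\to t$ for each $t$. Indeed, if $g(t)\ge t+\epsilon$ along a subsequence, then $P(g(\zeta)\ge t+\epsilon)\ge P(\zeta\ge t)$, which is impossible in the limit. The case $g(t)\le t-\epsilon$ is symmetric. By monotonicity the convergence is locally uniform.

Hence $Z_n-\zeta\oP0$. By Lemma~\ref{lem:unif}, for each fixed $K$ the terms of $\Omega_0$ with $|s|\le K\sqrt{n_i}$ tend to zero uniformly in probability. All other terms are at most $1/K$. Thus $\Omega_0\oP0$.

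Under Assumption~\ref{ass:2}, with constants now depending on the $F_i$, we have $|g(t)-t|\le Ct^2/\sqrt{n_i}$ for $|t|\le\sqrt{n_i}/C$. By Hoeffding's inequality and Lemma~\ref{lem:unif}, the event $\{|\zeta|\le\log n_i,\ \Xi\le1\}$ has probability $1-O(n_i^{-1/2})$. On this event, $|g(\zeta)-\zeta|\le Cn_i^{-1/2}\log^2n_i$, and all terms of $\Omega_0$ belonging to $(i,r)$ are at most $\Xi+Cn_i^{-1/2}\log^2n_i$. Since $\Omega_0\le1$, both moment bounds follow.

Finally, consider \eqref{eq:int}. If $\Omega_0$ is below a small constant, then $(X_{j+s}-X_{j-s'})/\sigma$ is within $C\Omega_0$ of $(s+s')/\sqrt{n_i}$, which is bounded away from zero. This gives the bound on $\Delta_n$. Otherwise the bound follows from $\Delta_n\le1$. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

Put $v_n=\Pi_\sigma\Gamma^{-1/2}(q/\sigma)$, so that $|v_n|^2=\delta_n$. By \eqref{eq:norm},
\[
S_n^{1/2}=(1+o_p(1))\,|\Pi_\sigma\Gamma^{-1/2}Z_n+v_n| .
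\]
Lemmas~\ref{lem:unif} and~\ref{lem:omega} give $Z_n\oD N(0,\Gamma)$. Passing to subsequences, we may assume that $\Pi_\sigma$ converges and that either $v_n$ converges or $|v_n|\to\infty$. Then $S_n$ converges to $\chi^2_d(\lim\delta_n)$ in distribution, or to $\infty$ in probability. This proves \eqref{eq:power} for $\varphi_n$. The tests $\psi_n$ and $\varphi_n$ can differ only if $|\Psi(S_n)-\alpha|\le\sup_x|G_n(x)-\Psi(x)|$. By Theorem~\ref{thm:main}(b), the probability of this event tends to zero. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Constants may now depend on the $F_i$ and on $\liminf n_0/n$. Put $\Lambda(z)=\Psi(\|\sigma z\|^2_\sigma)$. This function is even and uniformly Lipschitz, and its upper level sets are convex. Under $\mathcal H_0$ we have $\Psi(\|\wq\|_\sigma^2)=\Lambda(Z_n)$. Under $N(0,\Gamma)$ the variable $\Lambda$ is uniform on $(0,1)$, so \eqref{eq:BE} gives $E\Lambda(z(N))=1/2+O(n^{-1/2})$. By Lemmas~\ref{lem:unif} and~\ref{lem:omega},
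\begin{equation}\label{eq:half}
E\Lambda(Z_n)\le1/2+Cn^{-1/4}.
\end{equation}

We now stretch the distributions near their quantiles. Let $e(t)=t$ on $[-K,K]$, let $e=0$ outside $(-2K,2K)$, and interpolate linearly in between. With $\varepsilon=\beta n^{-1/4}$, put
\[
h_i(x)=x+\varepsilon\sum_r\sigma_{ir}\,e\bigl((x-q_{ir})/\sigma_{ir}\bigr).
\]
The constants $K$ and $\beta$ are chosen below. For large $n$, $h_i$ is an increasing bijection that fixes each $q_{ir}$. So the law $P'$ of the data $h_i(X_{ij})$ belongs to $\mathcal H_0$.

The density of $h_i(X_{i1})$ with respect to $F_i$ is $1+O(\varepsilon)$ on a set of probability $O(n^{-1/2})$, and equals $1$ elsewhere. Its second moment is therefore $1+O(1/n)$. Hence $E(dP'/dP)^2=O(1)$ for fixed $K$ and $\beta$.

Let $Z_n'$ be the vector $Z_n$ computed from the transformed data, with the same $\sigma$. Then $Z_n'=(1+\varepsilon)Z_n$ if $|Z_n|\le K$, and always $|Z_n'-Z_n|\le CK\varepsilon$. So, with $c,C>0$ independent of $K$ and $\beta$,
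\[
\Lambda(Z_n')-\Lambda(Z_n)\le-c\,\varepsilon\,1\{1\le\|\sigma Z_n\|_\sigma\le2,\ |Z_n|\le K\}+CK\varepsilon\,1\{|Z_n|>K\}.
\]
We have $\|\sigma Z_n\|^2_\sigma\oD\chi^2_d$ and $\limsup P(|Z_n|>K)\le C/K^2$. For a large fixed $K$, the expectation of the right-hand side is thus eventually at most $-c'\varepsilon$, with $c'>0$ independent of $\beta$. By \eqref{eq:half}, a large fixed $\beta$ then gives $E'\Lambda(Z_n)\le1/2-n^{-1/4}$. Validity of $\widehat p_n$ gives $E'\widehat p_n\ge1/2$. Therefore
\[
n^{-1/2}\le\bigl(E'(\widehat p_n-\Lambda(Z_n))\bigr)^2\le E(dP'/dP)^2\;E\bigl(\widehat p_n-\Lambda(Z_n)\bigr)^2 ,
\]
which is the first claim.

Since $y\mapsto\Psi(\exp y)$ is Lipschitz, \eqref{eq:norm} gives $|\Psi(S_n)-\Psi(\|\wq\|_\sigma^2)|\le C\Delta_n$. The second claim follows by taking $\widehat p_n=G_n'(S_n)$.

It remains to check the example with $s=s'=\lceil n_i^{2/3}\rceil$. Outside an event of exponentially small probability, the mean value theorem gives
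\[
\wb/\sigma=\frac{n_i(U_{j+s}-U_{j-s})}{2s}\,\Bigl(1+O\bigl(\max_\pm|U_{j\pm s}-p|\bigr)\Bigr).
\]
The moments of the beta distribution then yield $E\Delta_n^2=O(n^{-2/3})$. \qed

\subsection{Proof of Theorem~\ref{thm:perm}}

In this proof the uniform variables $U_{ij}$ are taken \emph{independent} of the data. Let $\widehat U$ and $\widehat F$ be the pooled empirical distribution functions of the $U_{ij}$ and of the $X_{ij}$. Then $X^\pi_{ij}=\widehat F^{-1}(\widehat U(U_{ij}))$ is a uniformly random permutation of the data.

Fix $(i,r)$ and put $f=F'(q_r)$ and $\bar F=\sum_l(n_l/n)F_l$. Every $F_l$ is Lipschitz near $q_r$; for $\kappa_l>0$ this holds because the increments of $\kappa_lF_l$ are bounded by those of $F$. So $\bar F-F$ tends to zero uniformly and has Lipschitz constant $o(1)$ near $q_r$. Hence $x_n=\bar F^{-1}(p_r)\to q_r$, and eventually $\bar F(x_n)=p_r$. For fixed $t$,
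\[
\sqrt{n_i}\bigl(\widehat F(x_n+t/\sqrt{n_i})-\widehat F(x_n)\bigr)\oP ft,\qquad
\sqrt{n_i}\bigl(\widehat U(p_r+t/\sqrt{n_i})-\widehat U(p_r)\bigr)\oP t,
\]
because the means converge and the variances are $O(\sqrt{n_i}/n)$. By monotonicity, both limits are locally uniform in $t$. Also $\widehat F(x_n)-p_r$ and $\widehat U(p_r)-p_r$ are $O_p(n^{-1/2})$. Inverting the first relation therefore gives, locally uniformly in $t$,
\[
\widehat F^{-1}\bigl(\widehat U(p_r+t/\sqrt{n_i})\bigr)=y_r+\frac{t+o_p(1)}{\sqrt{n_i}f},\qquad y_r=x_n+\frac{\widehat U(p_r)-\widehat F(x_n)}f .
\]
The centre $y_r$ does not depend on $i$.

Put $\sigma_{ir}=1/(\sqrt{n_i}F'(q_r))$. Inserting the uniform order statistics and using Lemma~\ref{lem:unif}, we obtain $\wq^{\,\pi}=1_k\otimes y+\sigma(\zeta+o_p(1))$. In the same way, $\wb^{\,\pi}/\sigma\oP1$ for interval estimators. By \eqref{eq:contrast} and \eqref{eq:norm},
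\[
S_n^\pi=|\Pi_\sigma\Gamma^{-1/2}\zeta|^2+o_p(1).
\]
The leading term is independent of the data and converges in distribution to $\chi_d^2$. By Markov's inequality, the remainder is also negligible conditionally on the data. Since the limit law is continuous, \eqref{eq:DFP} follows. \qed

\subsection{Proof of Theorem~\ref{thm:imposs}}

Applying $\Phi$ to all observations, we work on $(0,1)$. By \eqref{eq:contrast}, $\mathcal H_0$ holds whenever all groups have the same quantiles, and this property is invariant under $\Phi$. Choose a nonzero column of $T$, say the one with index $(1,r_0)$. For a test $\phi$, let $\beta(g,f)$ be its rejection probability when group 1 has density $g$ and all other groups have density $f$. For bounded $h$ with $\int h=0$, the defining integral makes $t\mapsto\beta(f+th,f)$ a polynomial.

\begin{lemma}\label{lem:second}
Fix the sample sizes. Suppose that $\beta(f,f)=\alpha$ for all $f$, and that $\beta(g,f)\le\alpha$ whenever $g$ and $f$ have the same $p_r$-quantiles for all $r$. Then the second derivative of $t\mapsto\beta(1+th,1)$ at $0$ is nonpositive for every bounded $h$ with $\int h=0$.
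\end{lemma}

Suppose that the theorem fails. Then the lemma applies along a subsequence. Choose a smooth $h$ with compact support in $(0,1)$ and integral zero such that $\int_0^{p_r}h\ne0$ exactly for $r=r_0$. Let $\beta_n(t)$ be the polynomial $\beta(1+th/\sqrt n,1)$ for the test $\phi_n$. By the lemma, $\beta_n''(0)\le0$.

For real $t$, the $(1,r_0)$ quantile moves by a nonzero multiple of $t/\sqrt n$, up to $o(n^{-1/2})$. All other quantiles move by $o(n^{-1/2})$. Hence $\delta_n\to ct^2$ with $c>0$, and by assumption
\[
\beta_n(t)\to P\bigl(\chi_d^2(ct^2)>\chi^2_{d,1-\alpha}\bigr).
\]
The second derivative of this limit at $0$ is $c\,(P(\chi^2_{d+2}>\chi^2_{d,1-\alpha})-\alpha)>0$. For complex $t$, the Cauchy--Schwarz inequality gives
\[
|\beta_n(t)|\le\bigl(1+|t|^2\|h\|_2^2/n\bigr)^{n_1/2}\le\exp(|t|^2\|h\|_2^2/2).
\]
By Vitali's theorem, the second derivatives at $0$ converge to that of the limit. This is a contradiction. \qed

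\subsubsection{Proof of Lemma~\ref{lem:second}}

The coefficient of $t^2$ in $\beta(f+th,f)$ is $Q_f(h,h)$ for a symmetric bilinear form $Q_f$. It is a sum of $\binom{n_1}2$ integrals of $\phi$ against products with two factors $h$ and $n-2$ factors $f$. Write $Q=Q_1$. Since $0\le\phi\le1$,
\begin{equation}\label{eq:Q}
|Q(g,h)|\le n^2\|g\|_1\|h\|_1,\qquad|Q_f(g,h)-Q(g,h)|\le n^3\|f-1\|_1\|g\|_1\|h\|_1 .
\end{equation}
We must show that $Q(h,h)\le0$. To do so, we cancel the effect of $h$ on the quantiles by narrow perturbations whose average contribution to $Q$ is small.

Fix a small $\epsilon>0$ and an integer $J\ge1$. Below, constants may depend on $n$ and $h$, but not on $\epsilon$ or $J$. Independently for each $r$, choose $l$ uniformly from $\{0,\dots,J-1\}$, and then choose uniformly one of the $2^l$ dyadic subintervals $I$ of $[p_r,p_r+\epsilon]$. Let $x_r$ be its midpoint and $I^-,I^+$ its left and right halves. Write $u_I$ for the uniform density on $I$, and put $v_r=u_{I^-}-u_{I^+}$.

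Let $f$ be the density that is constant between consecutive points of $0,x_1,\dots,x_m,1$ and has $p_r$-quantile $x_r$ for each $r$. Then $\|f-1\|_1\le C\epsilon$. The bounded function
\[
\tilde h=h-\sum_r\Bigl(\int_0^{x_r}h\Bigr)v_r
\]
has integral zero over $(0,1)$ and over each $(0,x_r)$. For small $|t|$, the function $f+t\tilde h$ is therefore a positive density with the same quantiles as $f$. So $t\mapsto\beta(f+t\tilde h,f)$ has a local maximum at $0$, and $Q_f(\tilde h,\tilde h)\le0$. Put $c_r=\int_0^{p_r}h$. As $\|v_r\|_1=2$ and $|\int_0^{x_r}h-c_r|\le C\epsilon$, the bounds \eqref{eq:Q} give
\begin{equation}\label{eq:Qeps}
Q\Bigl(h-\sum_rc_rv_r,\ h-\sum_rc_rv_r\Bigr)\le C\epsilon .
\end{equation}

We now average over the random intervals. The function $Ev_r$ is $2/\epsilon$ times the mean of $J$ orthogonal Rademacher functions on $[p_r,p_r+\epsilon]$. Hence $\|Ev_r\|_1\le2/\sqrt J$. By \eqref{eq:Q} and independence, $EQ(h,v_r)$ and $EQ(v_r,v_{r'})$ for $r\neq r'$ are at most $C/\sqrt J$ in absolute value. For the diagonal terms we use the identity
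\[
\tfrac14Q(v_r,v_r)=\tfrac12Q(u_{I^-},u_{I^-})+\tfrac12Q(u_{I^+},u_{I^+})-Q(u_I,u_I).
\]
After averaging over the intervals of each level, the right-hand side telescopes in $l$. Thus $|EQ(v_r,v_r)|\le8n^2/J$. Taking expectations in \eqref{eq:Qeps} gives $Q(h,h)\le C(\epsilon+J^{-1/2})$. Let $\epsilon\to0$ and $J\to\infty$. \qed

\end{document}
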